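\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{Theoremx}{Theorem}
\renewcommand{\theTheoremx}{\Alph{Theoremx}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Ht}{\operatorname{ht}}
\newcommand{\WN}{\operatorname{WN}}
\newcommand{\red}{\mathrm{red}}
\newcommand{\perf}{\mathrm{perf}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}

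\begin{document}

\title{$F$-nilpotence, one multiplier at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Kenkel, Maddox, Polstra and Simpson that the $F$-nilpotent and weakly $F$-nilpotent loci are open for $F$-finite rings and for algebras essentially of finite type over an excellent local ring. The method is to fix the multiplier in the definition of tight closure. The same argument recovers their ascent and descent theorem, and shows that $F$-nilpotence descends along every flat local homomorphism.
\end{abstract}

\maketitle

\section{Introduction}

Let $(R,\fm)$ be a $d$-dimensional Noetherian local ring of prime characteristic $p$. Frobenius acts on each of the modules $H^i_\fm(R)$. One calls $R$ \emph{weakly $F$-nilpotent} when this action is nilpotent for $i<d$, and \emph{$F$-nilpotent} when it is also nilpotent on the tight closure of zero in $H^d_\fm(R)$. The first condition appears in Lyubeznik's work on $F$-depth \cite{Lyu06}. The second was introduced by Blickle and Bondu \cite{BB05}, and Srinivas and Takagi \cite{ST17} related it to Hodge theory. A recent survey is \cite{MM26}.

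Kenkel, Maddox, Polstra and Simpson proved that both conditions are open. The purpose of this article is to give a simpler proof of their theorem.

\begin{Theoremx}[{\cite[Theorem~A]{KMPS}}]\label{thmA}
Suppose that a Noetherian ring $R$ of characteristic $p$ is $F$-finite, or is essentially of finite type over an excellent local ring. Then
\begin{enumerate}
\item the primes $\fp$ with $R_\fp$ weakly $F$-nilpotent form an open subset of $\Spec(R)$;
\item the primes $\fp$ with $R_\fp$ $F$-nilpotent form an open subset of $\Spec(R)$.
\end{enumerate}
\end{Theoremx}

The earlier arguments first show that the tight closure of zero is dual, at all primes at once, to a single finitely generated module. For $F$-finite rings, \cite[Lemma~2.3 and Proposition~2.4]{ST17} relies on the parameter test submodule and its compatibility with localization. The proof in \cite{KMPS} uses completely stable test elements, uniform test exponents, and Cartier structures on a dualizing complex. Its passage to rings that are not $F$-finite uses filter regular sequences, the relative Frobenius criterion of Polstra and Quy \cite{PQ19}, and the Radu--Andr\'e theorem.

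We use none of these. Tight closure asks for \emph{some} multiplier $a$ with $aF^e(\eta)=0$ for large $e$, and it is this quantifier that behaves badly under change of rings. So we fix $a$, and say that $R$ is \emph{$F$-nilpotent along $a$} if every class $\eta$ with this property is nilpotent. The new condition is visibly unchanged by completion, and it depends only on the perfection of $R$. For $F$-finite rings, local duality shows that it fails exactly on the support of a finitely generated module. That module also shows that one multiplier controls all the others. The one substantial input about Frobenius actions is the Hartshorne--Speiser--Lyubeznik theorem for a single local ring.

The proof yields the other main theorem of \cite{KMPS} along the way.

\begin{Theoremx}[{cf.\ \cite[Theorem~B]{KMPS}}]\label{thmB}
Let $(R,\fm)\to(S,\fn)$ be a flat local homomorphism of Noetherian local rings of characteristic $p$.
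\begin{enumerate}
\item Weak $F$-nilpotence passes from $S$ to $R$.
\item $F$-nilpotence passes from $S$ to $R$.
\item Weak $F$-nilpotence passes from $R$ to $S$ when $S/\fm S$ is Cohen--Macaulay.
\item $F$-nilpotence passes from $R$ to $S$ when $S/\fm S$ is geometrically regular over $R/\fm$ and some element of $R_\red$ is a test element of both $R_\red$ and $S\otimes_RR_\red$.
\end{enumerate}
\end{Theoremx}

In \cite{KMPS}, part (2) requires $S$ to be excellent or $S/\fm S$ to be Cohen--Macaulay, and part (4) requires all fibers to be geometrically regular. Test elements enter this article only through the hypothesis of (4).

Several ideas below are borrowed. Dualizing the Frobenius action in the $F$-finite case comes from \cite{ST17,KMPS}, and reducing to that case by a completion and a purely inseparable extension comes from \cite{KMPS}. Our extension is the simplest instance of the $\Gamma$-construction of Hochster and Huneke \cite{HH94}. Proposition~\ref{prop:Ffinite}(3) is an analogue of their result that an element $c$ with $R_c$ regular has a power which is a test element. Modulo nilpotent classes, our modules $N_a(R)$ are instances of Sharp's special annihilator submodules \cite{ShaGr}. The use of the perfection follows \cite[Proposition~12.22]{MP} and \cite[Section~5]{Ando}. The injectivity argument in Theorem~\ref{thm:ascent} is of a kind familiar from base change for $F$-rational and $F$-injective rings \cite{Ene00,DM}.

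Section~\ref{sec:prelim} introduces $F$-nilpotence along an element. Section~\ref{sec:duality} contains the duality argument. Theorem~\ref{thmB} is proved in Section~\ref{sec:perm} and Theorem~\ref{thmA} in Section~\ref{sec:open}.

\section{Preliminary results}\label{sec:prelim}

Rings are commutative of characteristic $p$ and, apart from perfections, Noetherian. This loses nothing in Theorem~\ref{thmA}, where a base ring $A$ may be replaced by $A/pA$. We write $q=p^e$, and $R^\circ$ for the set of elements of $R$ lying in no minimal prime.

\subsection{Frobenius actions on local cohomology}

For a local ring $(R,\fm)$ of dimension $d$, put
\[
H(R)=\bigoplus_{i=0}^dH^i_\fm(R),\qquad N(R)=\bigcup_{e\ge0}\ker\bigl(F^e\colon H(R)\to H(R)\bigr).
\]
The module $H(R)$ is Artinian. The tight closure $0^*_{H^d_\fm(R)}$ consists of the $\eta\in H^d_\fm(R)$ for which some $a\in R^\circ$ satisfies $aF^e(\eta)=0$ for all $e\gg0$.

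\begin{definition}
The ring $R$ is \emph{weakly $F$-nilpotent} if $H^i_\fm(R)\subseteq N(R)$ for $i<d$. It is \emph{$F$-nilpotent} if moreover $0^*_{H^d_\fm(R)}\subseteq N(R)$.
\end{definition}

\begin{theorem}[{\cite[Proposition~1.11]{HS77}, \cite[Proposition~4.4]{Lyu97}}]\label{thm:HSL}
For every local ring $R$ there is an integer $h$ with $N(R)=\ker F^h$.
\end{theorem}

A short proof is given in \cite{ShaHSL}.

\subsection{Fixing the multiplier}

\begin{definition}
For an element $a$ of a local ring $R$, let
\[
N_a(R)=\{\eta\in H(R)\mid aF^e(\eta)\in N(R)\text{ for all }e\ge0\}.
\]
We say that $R$ is \emph{$F$-nilpotent along $a$} if $N_a(R)=N(R)$.
\end{definition}

This is a graded, $F$-stable submodule of $H(R)$ containing $N(R)$. If $N(R)=\ker F^h$, then
\begin{equation}\label{eq:Na}
N_a(R)=\bigcap_{e\ge0}\ker\bigl(a^{p^h}F^{h+e}\bigr).
\end{equation}

\begin{lemma}\label{lem:basic}
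Let $(R,\fm)$ be a local ring of dimension $d$.
\begin{enumerate}
\item If $n\geq 1$ and $a^nF^e(\eta)\in N(R)$ for all $e\gg0$, then $\eta\in N_a(R)$.
\item $R$ is $F$-nilpotent if and only if it is weakly $F$-nilpotent and is $F$-nilpotent along every $a\in R^\circ$.
\item If $R$ is regular, then $N(R)=N_a(R)=0$ for every $a\ne0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) For any $e\geq 0$ and all large $s$, the class $F^s(aF^e(\eta))=a^{p^s}F^{s+e}(\eta)$ lies in $N(R)$. Hence so does $aF^e(\eta)$.

(2) By (1) and \eqref{eq:Na}, $0^*_{H^d_\fm(R)}$ is the union over $a\in R^\circ$ of the modules $N_a(R)\cap H^d_\fm(R)$. In a weakly $F$-nilpotent ring the lower components of $N_a(R)$ already lie in $N(R)$.

(3) A nonzero class of $H(R)=H^d_\fm(R)$ has the form $\eta=[u+J]$, with $J$ generated by a system of parameters and $u\notin J$. If $aF^e(\eta)=0$, then flatness of Frobenius gives $a\in(J^{[q]}:u^q)=(J:u)^{[q]}\subseteq\fm^q$. This never holds for $a=1$, and it fails for large $e$ when $a\neq0$.
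\end{proof}

For an arbitrary ring $R$ and $a,c\in R$, we write $D(c)=\Spec(R)\setminus V(c)$ and
\begin{align*}
\WN(R)&=\{\fp\in\Spec(R)\mid R_\fp\text{ is weakly $F$-nilpotent}\},\\
U_a(R)&=\{\fp\in\Spec(R)\mid R_\fp\text{ is $F$-nilpotent along }a\}.
\end{align*}

\subsection{Perfection}

The perfection of $R$ is $R_\perf=\varinjlim(R\xrightarrow{F}R\xrightarrow{F}\cdots)$. It has the same spectrum as $R$, and its formation commutes with localization and with tensor products of rings.

\begin{lemma}\label{lem:perf}
Suppose that $R\to R'$ induces an isomorphism of perfections. Then the homeomorphism $\Spec(R')\to\Spec(R)$ identifies $\WN(R')$ with $\WN(R)$, and $U_a(R')$ with $U_a(R)$ for every $a\in R$.
\end{lemma}

\begin{proof}
Let $(R,\fm)$ be local of dimension $d$. Computing with \v Cech complexes gives
\[
H_\infty:=\bigoplus_iH^i_\fm(R_\perf)=\varinjlim\bigl(H(R)\xrightarrow{F}H(R)\xrightarrow{F}\cdots\bigr).
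\]
Frobenius is bijective on $H_\infty$. The map $H(R)\to H_\infty$ has kernel $N(R)$, and its image contains a Frobenius iterate of each element. Thus $R$ is weakly $F$-nilpotent if and only if $H^i_\fm(R_\perf)=0$ for $i<d$. Likewise, $R$ is $F$-nilpotent along $a$ if and only if no nonzero $\eta\in H_\infty$ satisfies $aF^e(\eta)=0$ for all $e\ge0$. Both conditions depend only on $R_\perf$ and the image of $a$ in it.
\end{proof}

In particular, by Lemma~\ref{lem:basic}(2), neither weak $F$-nilpotence nor $F$-nilpotence is affected by dividing out a nilpotent ideal.

\section{Local duality and Frobenius actions}\label{sec:duality}

We use two standard facts. First, an $F$-finite ring is a quotient of an $F$-finite regular ring \cite[Remark~13.6]{Gab04}, and $F$-finite rings are excellent and of finite dimension \cite{Kun76}. Second, let $(T,\fn)$ be a regular local ring of dimension $n$, and let $E$ be the injective hull of its residue field. Local duality \cite[Theorem~11.29]{24h} gives isomorphisms
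\[
H^{n-j}_\fn(M)\cong\Hom_T\bigl(\Ext^j_T(M,T),E\bigr)
\]
that are natural in the finitely generated $T$-module $M$.

\begin{proposition}\label{prop:Ffinite}
Let $R$ be $F$-finite and let $a,c\in R$.
\begin{enumerate}
\item $\WN(R)$ is open.
\item $U_a(R)$ is open.
\item If $D(c)\subseteq U_a(R)$, then $U_c(R)\subseteq U_a(R)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Write $R=T/I$ with $T$ regular of finite dimension, and identify $\Spec(R)$ with $V(I)$. For a finitely generated $R$-module $M$, the $R$-module $M^\dagger=\bigoplus_j\Ext^j_T(M,T)$ is finitely generated. Given $\fp\in V(I)$, let $E$ be the injective hull of the residue field of $T_\fp$. By local duality, $H(R_\fp)=\Hom_{T_\fp}((R^\dagger)_\fp,E)$. For a submodule $G\subseteq R^\dagger$, let $G^\perp\subseteq H(R_\fp)$ consist of the homomorphisms vanishing on $G_\fp$. If $G\subseteq G'$, then
\begin{equation}\label{eq:perp}
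G^\perp/G'^\perp\cong\Hom_{T_\fp}\bigl((G'/G)_\fp,E\bigr),
\end{equation}
and this is nonzero exactly when $\fp\in\Supp(G'/G)$.

For $b\in R$ and $e\ge0$, the map $R\to F^e_*R$ given by $r\mapsto br^q$ is a linear map of finitely generated $R$-modules. Let $G(b,e)$ be the image of the induced map $(F^e_*R)^\dagger\to R^\dagger$. Then $G(b,e')\subseteq G(1,e)$ for $e'\ge e$, and naturality gives
\[
G(b,e)^\perp=\ker\bigl(bF^e\colon H(R_\fp)\to H(R_\fp)\bigr)\qquad\text{for every }\fp.
\]

By \eqref{eq:perp}, the support of $G(1,e)/G(1,e+1)$ is the set of primes at which $\ker F^e\ne\ker F^{e+1}$, that is, at which $\ker F^e\ne N(R_\fp)$. These closed sets decrease with $e$, and their intersection is empty by Theorem~\ref{thm:HSL}. By quasi-compactness one of them is empty, say for $e=h$. Put
\[
\sigma=G(1,h),\qquad\tau=\sum_{e\ge0}G\bigl(a^{p^h},h+e\bigr)\subseteq\sigma.
\]
At every prime we have $\sigma^\perp=N(R_\fp)$ and, by \eqref{eq:Na}, $\tau^\perp=N_a(R_\fp)$. Hence
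\begin{equation}\label{eq:key}
N_a(R_\fp)/N(R_\fp)\cong\Hom_{T_\fp}\bigl((\sigma/\tau)_\fp,E\bigr).
\end{equation}

(1) Write $\sigma=\bigoplus_j\sigma^j$ with $\sigma^j\subseteq\Ext^j_T(R,T)$, and let $n=\dim T_\fp$. Frobenius is nilpotent on $H^{n-j}_\fp(R_\fp)$ if and only if $\sigma^j_\fp=0$. Since $\dim R_\fp=n-\Ht(IT_\fp)$, we have $n-j<\dim R_\fp$ if and only if $\fp$ contains a minimal prime $\fq$ of $I$ with $\Ht\fq<j$. So the complement of $\WN(R)$ is the union of the closed sets $V(\fq)\cap\Supp\sigma^j$, taken over the finitely many such pairs $(\fq,j)$ with $\sigma^j\neq0$.

(2) By \eqref{eq:key}, the complement of $U_a(R)$ is $\Supp(\sigma/\tau)$.

(3) The hypothesis says that $\Supp(\sigma/\tau)\subseteq V(c)$, so some power $c^m$ annihilates $\sigma/\tau$. By \eqref{eq:key}, $c^mN_a(R_\fp)\subseteq N(R_\fp)$ for every $\fp$. As $N_a(R_\fp)$ is $F$-stable, Lemma~\ref{lem:basic}(1) gives $N_a(R_\fp)\subseteq N_c(R_\fp)$. For $\fp\in U_c(R)$ the latter module is $N(R_\fp)$.
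\end{proof}

\begin{corollary}\label{cor:complete}
The three conclusions of Proposition~\ref{prop:Ffinite} hold when $R$ is essentially of finite type over a complete local ring.
\end{corollary}

\begin{proof}
By Cohen's theorem, $R$ is essentially of finite type over $A=K[[t_1,\dots,t_n]]$ for some field $K$. Let
\[
A'=\bigcup_{e\ge0}K^{1/p^e}[[t_1,\dots,t_n]].
\]
This is a directed union of Noetherian local rings along flat maps under which the maximal ideal generates the maximal ideal. Such a union is Noetherian \cite[$0_{\mathrm{III}}$, 10.3.1.3]{EGA}. It is $F$-finite, because the monomials in the $t_i$ with all exponents less than $p$ generate it over its subring of $p$th powers. Each of its elements has a $p$-power in $A$, so $A'_\perf=A_\perf$. Therefore $R\otimes_AA'$ is a Noetherian $F$-finite ring with the same perfection as $R$. Apply Proposition~\ref{prop:Ffinite} and Lemma~\ref{lem:perf}.
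\end{proof}

\section{Permanence properties}\label{sec:perm}

Throughout this section $(R,\fm,k)\to(S,\fn)$ is a flat local homomorphism, $\overline S=S/\fm S$, and $a\in R$.

\begin{theorem}\label{thm:descent}
If $S$ is weakly $F$-nilpotent, then so is $R$. If $S$ is $F$-nilpotent along $a$, then so is $R$.
\end{theorem}

\begin{proof}
Since $H(\widehat S)=H(S)$, either hypothesis passes to $\widehat S$. The corresponding locus in $\Spec(\widehat S)$ is open by Corollary~\ref{cor:complete}. It contains the closed point, so it is the whole spectrum. We may therefore replace $S$ by the localization of $\widehat S$ at a minimal prime of $\fm\widehat S$.

Now $\dim S=\dim R$ and $H(S)=H(R)\otimes_RS$. By faithful flatness, $H(R)$ is a graded $F$-stable $R$-submodule of $H(S)$. Thus $N(R)=H(R)\cap N(S)$ and $N_a(R)=H(R)\cap N_a(S)$, and both assertions follow.
\end{proof}

\begin{theorem}\label{thm:ascent}
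\leavevmode
\begin{enumerate}
\item If $\overline S$ is Cohen--Macaulay and $R$ is weakly $F$-nilpotent, then $S$ is weakly $F$-nilpotent.
\item If $\overline S$ is geometrically regular over $k$ and $R$ is $F$-nilpotent along $a$, then $S$ is $F$-nilpotent along $a$.
\end{enumerate}
\end{theorem}

\begin{proof}
In both cases $\overline S$ is Cohen--Macaulay. Let $\underline x$ be a system of parameters of $R$, and let $\underline t=t_1,\dots,t_\ell\in\fn$ lift one of $\overline S$. For each $n\geq1$ the sequence $t_1^n,\dots,t_\ell^n$ is regular on $S$, with quotient flat over $R$ \cite[Corollary to Theorem~22.5]{Mat86}. So the \v Cech complex $\check C(\underline t;S)$ has cohomology only in degree $\ell$, and $L=H^\ell_{(\underline t)}(S)$ is flat over $R$. Frobenius acts factor by factor on $\check C(\underline x,\underline t;S)=\check C(\underline x;R)\otimes_R\check C(\underline t;S)$. Consequently, for every integer $i$,
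\begin{equation}\label{eq:kunneth}
H^{i+\ell}_\fn(S)=H^i_\fm(R)\otimes_RL,\qquad F(\eta\otimes w)=F(\eta)\otimes F(w).
\end{equation}
Since $\dim S=\dim R+\ell$, this proves (1).

For (2), fix $e$. For each $R$-module $M$, consider the additive map
\[
\theta_M\colon F^e_*M\otimes_RL\longrightarrow M\otimes_RL,\qquad m\otimes w\longmapsto m\otimes F^e(w).
\]
We claim that $\theta_M$ is injective whenever $M$ is a union of modules of finite length. The map is natural in $M$, and both sides are exact in $M$ and commute with direct limits. So it suffices to treat $M=k$.

Identify $F^e_*k$ with $k^{1/q}$ and $k\otimes_RL$ with $\overline L=H^\ell_\fn(\overline S)$. Then $\theta_k\colon k^{1/q}\otimes_k\overline L\to\overline L$ sends $\lambda\otimes w$ to $\lambda^qF^e(w)$. Let $k'\subseteq k^{1/q}$ be a finite extension of $k$. The local ring $k'\otimes_k\overline S$ is regular, so $F^e$ is injective on its top local cohomology module $k'\otimes_k\overline L$ by Lemma~\ref{lem:basic}(3). On this module $F^e(\xi)=1\otimes\theta_k(\xi)$, so $\theta_k$ is injective there. Taking the union over $k'$ proves the claim.

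Let $b\in R$. By \eqref{eq:kunneth}, the map $bF^e$ on $H(S)$ is obtained by tensoring the linear map $bF^e\colon H(R)\to F^e_*H(R)$ with $L$ and then applying $\theta_{H(R)}$. The claim and the flatness of $L$ give
\[
\ker\bigl(bF^e|_{H(S)}\bigr)=\ker\bigl(bF^e|_{H(R)}\bigr)\otimes_RL.
\]
Choose $h$ with $N(R)=\ker F^h$. Taking $b=1$ shows that $N(S)=N(R)\otimes_RL=\ker(F^h|_{H(S)})$. As $H(R)$ is Artinian, finitely many of the kernels in \eqref{eq:Na} already intersect in $N_a(R)$. Tensoring this finite intersection with $L$ gives
\[
N_a(S)\subseteq N_a(R)\otimes_RL=N(R)\otimes_RL=N(S).\qedhere
\]
\end{proof}

The next lemma is not needed for Theorem~\ref{thmA}. It is immediate if test elements are required to work for all modules, as in \cite{PQ19}. We include it so that Theorem~\ref{thmB}(4) holds with the weakest usual definition: $c\in S^\circ$ is a \emph{test element} if $cJ^*\subseteq J$ for all ideals $J$.

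\begin{lemma}\label{lem:test}
If $S$ is weakly $F$-nilpotent of dimension $s$ and $c$ is a test element of $S$, then $0^*_{H^s_\fn(S)}\subseteq N_c(S)$.
\end{lemma}

\begin{proof}
Let $M=S_\perf$, so that $H^i_\fn(M)=0$ for $i<s$. For any module, the first nonvanishing Koszul cohomology on a system of parameters occurs in the same degree as the first nonvanishing local cohomology \cite[Theorem~2.1]{FI03}. Hence $H_1(\underline z;M)=0$ for every system of parameters $\underline z$. Each member of $\underline z$ is therefore a nonzerodivisor on $M$ modulo the others. Raising one exponent at a time, we see that the transition maps of $H^s_\fn(M)=\varinjlim M/(z_1^n,\dots,z_s^n)M$ are injective. So if $J=(\underline z)$ and $[v+J]=0$ in $H^s_\fn(S)$, then $v$ maps into $JM$, and thus $v\in J^F\subseteq J^*$.

Now let $\eta=[u+J]$ satisfy $bF^e(\eta)=0$ for some $b\in S^\circ$ and all $e\gg0$. By the above, $bu^q\in(J^{[q]})^*$, and so $cbu^q\in J^{[q]}$, for $e\gg0$. Thus $u\in J^*$. It follows that $cu^q\in c(J^{[q]})^*\subseteq J^{[q]}$, and hence $cF^e(\eta)=0$, for every $e$.
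\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmB}]
Parts (1) and (3) are contained in Theorems~\ref{thm:descent} and~\ref{thm:ascent}. By going-down, $R^\circ$ maps into $S^\circ$, so (2) follows from Theorem~\ref{thm:descent} and Lemma~\ref{lem:basic}(2).

For (4), Lemma~\ref{lem:perf} lets us replace $R$ and $S$ by $R_\red$ and $S\otimes_RR_\red$; the closed fiber is unchanged. Let $c\in R^\circ$ be the common test element. Then $R$ is weakly $F$-nilpotent and $F$-nilpotent along $c$. By Theorem~\ref{thm:ascent} the same is true of $S$, and Lemma~\ref{lem:test} finishes the proof.
\end{proof}

\section{Open loci results}\label{sec:open}

\begin{proposition}\label{prop:excellent}
The three conclusions of Proposition~\ref{prop:Ffinite} hold for every ring $R$ as in Theorem~\ref{thmA}.
\end{proposition}

\begin{proof}
It remains to treat $R$ essentially of finite type over an excellent local ring $A$. Let $R'=R\otimes_A\widehat A$, and let $\pi\colon\Spec(R')\to\Spec(R)$ be the induced map. The map $A\to\widehat A$ is faithfully flat with geometrically regular fibers, and hence so is its base change $R\to R'$ \cite[Tag~07C1]{Stacks}. Theorems~\ref{thm:descent} and~\ref{thm:ascent}, applied at each prime of $R'$, give
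\[
\WN(R')=\pi^{-1}\bigl(\WN(R)\bigr),\qquad U_a(R')=\pi^{-1}\bigl(U_a(R)\bigr)\quad\text{for all }a\in R.
\]
By faithful flatness, $\pi$ is surjective, and a subset of $\Spec(R)$ is open if its preimage is open \cite[Tag~02JY]{Stacks}. So the three conclusions descend from $R'$, where they hold by Corollary~\ref{cor:complete}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thmA}]
Part (1) is contained in Proposition~\ref{prop:excellent}. For (2), we may assume that $R$ is reduced by Lemma~\ref{lem:perf}. Since $R$ is excellent, its regular locus is open. This locus contains the minimal primes, so $R_c$ is regular for some $c\in R^\circ$. We show that
\[
\{\fp\in\Spec(R)\mid R_\fp\text{ is $F$-nilpotent}\}=\WN(R)\cap U_c(R).
\]
The right side is open by Proposition~\ref{prop:excellent}, and it contains the left side by Lemma~\ref{lem:basic}(2).

Conversely, let $\fp\in\WN(R)\cap U_c(R)$ and $a\in(R_\fp)^\circ$. At each prime of $R_\fp$ not containing $c$, the local ring is regular and $a$ is nonzero in it. Thus $D(c)\subseteq U_a(R_\fp)$ in $\Spec(R_\fp)$, by Lemma~\ref{lem:basic}(3). The ring $R_\fp$ again satisfies the hypothesis of Theorem~\ref{thmA}, so Proposition~\ref{prop:excellent} gives $U_c(R_\fp)\subseteq U_a(R_\fp)$. The closed point lies in $U_c(R_\fp)$, and therefore $R_\fp$ is $F$-nilpotent along $a$. As $a$ was arbitrary, $R_\fp$ is $F$-nilpotent by Lemma~\ref{lem:basic}(2).
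\end{proof}

\end{document}
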